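# A short proof of the functional equation for the standard $L$-function of modular forms on $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çiçek, Davidoff, Dijols, Hammonds, Pollack and Roy proved the functional equation of the completed standard $L$-function of a level one cusp form on $G_2$ of even weight whose $\mathbb Z^3$ Fourier coefficient is nonzero. We give a short proof. It uses the same Rankin–Selberg integral, but quotes none of the earlier computations with it. At every prime, including $2$ and $3$, the unramified calculation reduces to one polynomial identity in the Iwahori–Hecke algebra. The archimedean intertwining operator reduces to one integral of a Legendre polynomial. The archimedean zeta integral is computed from the Newtonian potential on $\mathbb R^3$.

## 1. Introduction

Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$.

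**Theorem.** *Let $\varphi$ be a level one cuspidal modular form on $G_2$ of positive even weight $\ell$ that generates the cuspidal automorphic representation $\pi$. Assume that its Fourier coefficient $a_\varphi(\mathbb Z^3)$ is nonzero. Then*
$$\Lambda(\pi,s)=\Gamma_{\mathbb C}(s+\ell-1)\,\Gamma_{\mathbb C}(s+\ell)\,\Gamma_{\mathbb C}(s+2\ell-1)\,\Gamma_{\mathbb R}(s+1)\,L(\pi,\mathrm{Std},s)$$
*continues meromorphically to $\mathbb C$, and $\Lambda(\pi,s)=\Lambda(\pi,1-s)$.*

### Previous work

The partial $L$-function was continued meromorphically by Ginzburg [Gi] for generic $\pi$, and by Ginzburg–Hundley [GH], Gurevich–Segal [GS] and Segal [Se] without genericity. The theorem is the main result of [CDDHPR], and the proof there is the only one I know of. Recent trace formula work [Ta] describes certain endoscopic parts of the spectrum of $G_2$, by much heavier methods.

The proof in [CDDHPR] completes calculations of Gurevich–Segal [GS] and Pollack [P1]. All three papers study an integral that was proposed and unfolded by Jiang (see [GS]).

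### What is new

The statement and the global integral are not new. The contribution is a simpler proof of each of the three hard steps.

1. **Finite places (§5).** The known proof introduces an approximate basic function and finds its Satake transform by Macdonald's formula. It then computes the Fourier transform of this function along a five-dimensional group, and compares the result with a Hecke convolution in five cases. The primes $2$ and $3$ need further arguments about cubic rings ([GS], [P1, §5], [CDDHPR, §§4–6]). We use none of this. We move the integral to the Jacquet module, where it follows from one vanishing lemma and one polynomial identity, uniformly in $p$.

2. **The Eisenstein series (§3).** The known proof composes nine noncommuting operators on a space of dimension $\ell/2+1$, using a two-variable generating function [CDDHPR, §7]. We factor the intertwining operator into three operators, each of which acts by a scalar.

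3. **The real place (§6).** The known proof uses the explicit formula for the $2\ell+1$ components of the Whittaker function, the reduction in [P1, §6], and Selberg's integral. We write the Whittaker function as a derivative of one harmonic function and remove the derivative by scaling. Selberg's integral is not needed.

We also include a short proof of the unfolding (§4). Besides structure theory and classical formulas for special functions, we quote three general results, each stated where it is used:

- the multiplicity one theorem that defines the Fourier coefficients;
- Langlands' theory of Eisenstein series, with the Gindikin–Karpelevich formula;
- the standard presentation of the Iwahori–Hecke algebra, with the Satake isomorphism.

Several ideas are borrowed. The resummation in §5 is modelled on Kohnen–Skoruppa [KS] and on the factorization of Hecke polynomials by Andrianov and Gritsenko (see [He]). Lemma 4 adapts the Borel–Casselman argument [Ca]. Demazure–Lusztig operators are a familiar tool for unique models [BBF]. Functions like the integrand in Lemma 7 occur in work of Pollack and his collaborators, for example [JMNPR]. The outline of Proposition 8 is close to [P1, §6], and (16) is a three-point integral known in physics [FMMR].

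## 2. Notation

We write $(x)_\ell=x(x+1)\cdots(x+\ell-1)$, $\zeta^*(s)=\Gamma_{\mathbb R}(s)\zeta(s)$ and $[S]=S(\mathbb Q)\backslash S(\mathbb A)$. The sign $\sim$ means equality up to a nonzero constant independent of $s$. Let $\psi$ be the standard character of $\mathbb Q\backslash\mathbb A$.

**The groups.** Let $H$ be the Chevalley group $\mathrm{Spin}_8$, with Lie algebra $\mathfrak h$. Then $G=G_2$ is the fixed group of the pinned automorphism group $S_3$ of $H$. Let $T$ be its torus, $u_\gamma$ its root subgroups, and $\alpha$ (short) and $\beta$ (long) its simple roots. Its maximal parabolics are $P=MN$ and $P'=M'N'$, where $\alpha$ is a root of $M$ and $\beta$ is a root of $M'$.

Let $E\in\mathfrak h$ be the highest root vector. The stabilizer of its line is the Heisenberg parabolic $P_H$ in $H$, and is $P$ in $G$. With $V_2=\mathbb Qe_1\oplus\mathbb Qe_2$, the nilradical of $\mathrm{Lie}(P_H)$ is $V_2^{\otimes3}\oplus\mathbb QE$, and
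$$[v_1\otimes v_2\otimes v_3,\ v_1'\otimes v_2'\otimes v_3']=\prod_i\det(v_i,v_i')\,E.\tag{1}$$
The tensors $e_i\otimes e_j\otimes e_k$ are Chevalley root vectors, and $S_3$ permutes the three factors. An element $m\in M=\mathrm{GL}(V_2)$ acts on $V_2^{\otimes3}$ by $\det(m)^{-1}m^{\otimes3}$ and on $E$ by $\det m$. We have $u_\alpha(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The root vector of $\beta+i\alpha$ is the coefficient of $x^i$ in $(xe_1+e_2)^{\otimes3}$.

We also write $\mathfrak h=\wedge^2V$, where $V$ is the eight-dimensional quadratic space. Under $M$,
$$V=V_2\oplus(V_2\otimes V_2\otimes{\det}^{-1})\oplus V_2^\vee .$$
The first two summands form $V_2^\perp$, and the isotropic vectors of the middle summand are the pure tensors. Up to sign, $E=e_1\wedge e_2$ and $v_1\otimes v_2\otimes v_3=v_1\wedge(v_2\otimes v_3)$.

The group $G$ preserves the hyperplane $V_7$ of vectors whose middle component is symmetric. The group $G(\mathbb Q)$ is transitive on the isotropic lines of $V_7$, and $P'$ is the stabilizer of $\mathbb Qe_1$. The action of $M'$ on the plane with basis $e_2,\ e_1\otimes e_1$ identifies $M'$ with $\mathrm{GL}_2$.

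Let $\mathcal O\subset\mathfrak h$ be the cone of elements $x\wedge y$, where $x,y$ span an isotropic plane. Its lines form the $H$-orbit of the line of $E$.

**Norms.** At a prime $p$, we use the norms on $V_2$, $V$ and $\mathfrak h$ given by the standard lattices. At infinity we use the standard Euclidean norms, so the root vectors of $\mathfrak h$ are orthonormal. The adelic norm is the product of the local norms.

Let $K_H\supset K$ be the standard maximal compact subgroups of $H(\mathbb R)\supset G(\mathbb R)$. Then $\mathrm{Lie}(K_H)=\mathfrak{so}(4)\oplus\mathfrak{so}(4)$ has four simple ideals, and $S_3$ permutes three of them. The fourth, $\mathfrak s\cong\mathbb R^3$, is the long root $\mathfrak{su}(2)$ of $K$. Let $\mathrm{pr}:\mathfrak h_{\mathbb R}\to\mathfrak s$ be the orthogonal projection. Since $K_H$ is transitive on the lines of $\mathcal O(\mathbb R)$, we may rescale the length on $\mathfrak s$ so that
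$$|\mathrm{pr}\,X|=\|X\|\qquad(X\in\mathcal O(\mathbb R)).\tag{2}$$

**The split character.** Put $X_0=e_1\otimes e_2\otimes(e_1-e_2)\in\mathcal O$. Define a homomorphism $\tau:N\to\mathbb G_a$ by $nX_0=X_0+\tau(n)E$, and put $N^0=\ker\tau$ and $\chi=\psi\circ\tau$. By (1),
$$\tau\big(\exp\,(xe_1+ye_2)^{\otimes3}\big)=xy(x+y).\tag{3}$$
So $\chi$ is the character attached to the cubic ring $\mathbb Z^3$.

At any place, for $m\in M$, put
$$\nu(m)=|\det m|\,\|m^{-1}X_0\|=|\det m|^2\,\|m^{-1}e_1\|\,\|m^{-1}e_2\|\,\|m^{-1}(e_1-e_2)\|.$$
This function is homogeneous of degree one. If $g=nm$ and $t=\tau(n)$, then
$$g^{-1}X_0=m^{-1}X_0-t\det(m)^{-1}E.\tag{4}$$
For functions that are right invariant under the maximal compact subgroup, the measure on $N^0\backslash G$ is $|\det m|^{-3}\,dt\,dm$.

**Modular forms.** We realize $\mathbf V_\ell=\mathrm{Sym}^{2\ell}\boxtimes\mathbf 1$ as the space of harmonic polynomials of degree $\ell$ on $\mathfrak s$. Write $\mathrm{Lie}(G(\mathbb R))=\mathrm{Lie}(K)\oplus\mathfrak p$, so that $\mathfrak p_{\mathbb C}=\mathbb C^2\boxtimes\mathrm{Sym}^3$. The right derivative along $\mathfrak p$ of a function $F:G(\mathbb R)\to\mathbf V_\ell$ takes values in
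$$\mathbf V_\ell\otimes\mathfrak p^\vee=(\mathrm{Sym}^{2\ell+1}\boxtimes\mathrm{Sym}^3)\oplus(\mathrm{Sym}^{2\ell-1}\boxtimes\mathrm{Sym}^3).$$
Its second component is denoted $D_\ell F$. A modular form of weight $\ell$ is a $\mathbf V_\ell$-valued automorphic form with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K$ and $D_\ell\varphi=0$.

**Multiplicity one** ([Wa], [P2]). *The smooth functions $\mathcal W:G(\mathbb R)\to\mathbf V_\ell$ of moderate growth that satisfy*
$$\mathcal W(ngk)=\chi(n)\,k^{-1}\mathcal W(g),\qquad D_\ell\mathcal W=0\tag{5}$$
*form a one-dimensional space.*

Put $\varphi_\chi(g)=\int_{[N]}\varphi(ng)\chi(n)^{-1}dn$. By definition ([GGS], [P2]), its restriction to $G(\mathbb R)$ is $a_\varphi(\mathbb Z^3)$ times a fixed nonzero solution of (5).

## 3. The Eisenstein series

For $Y\in\mathbf V_\ell$, $X\in\mathcal O(\mathbb A)$ and $h\in H(\mathbb A)$, put
$$f_s(X;Y)=Y\!\left(\frac{\mathrm{pr}\,X_\infty}{\|X_\infty\|}\right)\|X\|^{-s},\qquad \mathcal E(h,s;Y)=\sum_{X\in\mathcal O(\mathbb Q)/\mathbb Q^\times}f_s(h^{-1}X;Y).$$
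The sum is well defined because $\ell$ is even. It is an Eisenstein series for $P_H$ and converges for $\operatorname{Re}s>5$. By Langlands ([La]; see also [BL]), it continues meromorphically as a function of moderate growth, and it is unchanged when the long intertwining operator $\mathcal M$ is applied to its section.

**Proposition 1.** *Put $\Delta(s)=\zeta^*(s)\,\zeta^*(s-1)^2\,\zeta^*(2s-4)\,(s-1)_\ell\,(s-2)_\ell$. Then $\Delta(s)\mathcal E(h,s;Y)$ is invariant under $s\mapsto5-s$.*

*Proof.* Write $x=h^{-1}e_1$ and $y=h^{-1}e_2$, and put
$$F_{s_1,s_2}(h)=\|x\|^{s_2-s_1-1}f_{s_2+2}(x\wedge y;Y).$$
This lies in the normalized induction of $|\cdot|^{s_1}\otimes|\cdot|^{s_2}$ from the stabilizer of the flag $\mathbb Qe_1\subset V_2$. The section defining $\mathcal E$ is $F_{s-3,s-2}$.

Grouping the nine roots of the radical of $P_H$ as $4+1+4$ gives $\mathcal M=\mathcal M_2\mathcal M_1\mathcal M_2$. Here $\mathcal M_1$ is the intertwining operator of the $\mathrm{SL}_2$ acting on the pair $(x,y)$, and it exchanges $s_1$ and $s_2$. The operator $\mathcal M_2$ belongs to the $\mathrm{SO}(3,3)$ acting on $x^\perp/x$, and it changes the sign of $s_2$.

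The $\mathrm{SL}_2$ fixes $x\wedge y$, so the section is spherical for it. The Gindikin–Karpelevich formula gives
$$\mathcal M_1F_{s_1,s_2}=\frac{\zeta^*(s_1-s_2)}{\zeta^*(s_1-s_2+1)}F_{s_2,s_1}.$$

For $\mathcal M_2$, write $w=s_2$. On the spherical section, the same formula gives the factor
$$\frac{\zeta^*(w-1)\,\zeta^*(w)}{\zeta^*(w+1)\,\zeta^*(w+2)}.$$
We now find the correction at infinity. Write $V_{\mathbb R}=V^+\oplus V^-$ as the sum of the two definite $K_H$-stable subspaces, named so that $\mathfrak s\subset\wedge^2V^+$. Then $x^\perp/x=\mathbb R^3\oplus\mathbb R^3$, the sum of the orthogonal complements of $x^\pm$ in $V^\pm$. The map $y^+\mapsto\mathrm{pr}(x^+\wedge y^+)$ is a similitude from $\mathbb R^3$ to $\mathfrak s$. So on the space $S^2\times S^2$ of isotropic rays, our section is a spherical harmonic of degree $\ell$ in $y^+$ and is constant in $y^-$.

In this compact picture, $\mathcal M_2$ has the kernel $|y^+\!\cdot y'^+-y^-\!\cdot y'^-|^{w-2}$, up to a constant. Let $P_\ell$ be the Legendre polynomial. By the Funk–Hecke formula the section is an eigenfunction, and up to a factor independent of $\ell$ the eigenvalue is
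$$\int_{-1}^1\!\int_{-1}^1P_\ell(t)\,|t-t'|^{w-2}\,dt'\,dt=\frac2{w-1}\int_{-1}^1P_\ell(t)(1+t)^{w-1}dt=\frac{2^{w+1}}{w(w-1)}\cdot\frac{(1-w)_\ell}{(1+w)_\ell}.$$
The last step uses Rodrigues' formula and $\ell$ integrations by parts. Comparing with $\ell=0$ gives
$$\mathcal M_2F_{s_1,w}=\frac{d(-w)}{d(w)}F_{s_1,-w},\qquad d(w)=\zeta^*(w+1)\,\zeta^*(w+2)\,(w+1)_\ell .$$

Composing the three operators, we get
$$\mathcal MF_{s-3,s-2}=\frac{d(2-s)\,\zeta^*(2s-5)\,d(3-s)}{d(s-2)\,\zeta^*(2s-4)\,d(s-3)}\,F_{2-s,3-s}.$$
The denominator is $\zeta^*(s-2)\Delta(s)$ and the numerator is $\zeta^*(3-s)\Delta(5-s)$. Since $\zeta^*(s-2)=\zeta^*(3-s)$, the proposition follows. ∎

## 4. Unfolding

Since $\varphi$ decreases rapidly, the integral
$$Z(s)=\int_{[G]}\mathcal E(g,s;\varphi(g))\,dg$$
is meromorphic. By Proposition 1, $\Delta(s)Z(s)$ is invariant under $s\mapsto5-s$.

**Proposition 2** (Jiang; see [GS]). *For $\operatorname{Re}s\gg0$,*
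$$Z(s)=\int_{N^0(\mathbb A)\backslash G(\mathbb A)}f_s\big(g^{-1}X_0;\varphi_\chi(g)\big)\,dg.$$

*Proof.* We first find the $G(\mathbb Q)$-orbits of lines in $\mathcal O(\mathbb Q)$. Every isotropic plane meets $V_7$, so each orbit contains some $e_1\wedge y$. The vector $y$ is orthogonal to a nonzero vector in the span of $e_2$ and $e_1\otimes e_1$. Using $M'$, we may therefore assume $y\perp e_2$. Then $e_1\wedge y$ is a pure tensor plus a multiple of $E$. If the tensor is nonzero, (1) shows that an element of $N$ removes the multiple of $E$.

Now use $M$, and note that the long root vector $e_1^{\otimes3}$ is conjugate to $E$. Each orbit then contains the line of $E$, of a permutation of $e_1\otimes e_1\otimes e_2$, or of $X_0$.

If $v_2$ and $v_3$ are independent, the plane of $v_1\otimes v_2\otimes v_3$ meets $V_7$ exactly in $\mathbb Qv_1$. So its stabilizer in $G$ fixes that line. Also, $G$ commutes with $S_3$, so permuting the factors does not change the stabilizer.

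*The orbit of $E$.* The normal subgroup $N$ of $P$ fixes $E$. This orbit contributes zero by cuspidality.

*The orbits of $X=e_1\otimes e_1\otimes e_2$ and its permutations.* The stabilizer lies in $P'$. Since $X$ has weight $2\alpha+\beta$, it is fixed by $\mathrm{SL}_2\subset M'$ and by $N''=[N',N']$. The element $u_\alpha(x)u_{\alpha+\beta}(y)$ adds $xe_1^{\otimes3}+yE$ to $X$. So the line of $X$ has stabilizer $M'N''$, and the contribution contains an inner integral of $\varphi$ over $[\mathrm{SL}_2N'']$.

To see that this integral vanishes, expand $\int_{[N'']}\varphi$ in a Fourier series along $N'/N''\cong\mathbb G_a^2$. The constant term is zero. The other characters form one $\mathrm{SL}_2(\mathbb Q)$-orbit, represented by a character that is nontrivial only on $u_\alpha$ and has stabilizer $u_\beta(\mathbb Q)$. Unfolding produces an integral over $[u_\beta]$, and hence the constant term of $\varphi$ along $N$, which is zero.

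*The orbit of $X_0$.* The stabilizer of the line fixes $\mathbb Qe_1$, $\mathbb Qe_2$ and $\mathbb Q(e_1-e_2)$. So it lies in $P$ and equals $\mathbb G_mN^0$, where $\mathbb G_m$ is the centre of $M$. By cuspidality,
$$\int_{[N^0]}\varphi(ng)\,dn=\sum_{c\in\mathbb G_m(\mathbb Q)}\varphi_\chi(cg).$$
Collapsing this sum gives the formula. The absolute convergence needed for this is checked in §§5–7. ∎

## 5. The finite places

In this section all groups are taken over $\mathbb Q_p$, for an arbitrary prime $p$. Let $\phi\in\pi_p$ be a spherical vector. Let $\mathcal L$ be any linear form on $\pi_p$ such that $\mathcal L(nw)=\chi(n)\mathcal L(w)$ for $n\in N$ and such that $W(g)=\mathcal L(g\phi)$ is bounded.

**Proposition 3.** *For $\operatorname{Re}s>6$,*
$$Z_p(s):=\int_{N^0\backslash G}\|g^{-1}X_0\|^{-s}\,W(g)\,dg=\frac{L(\pi_p,\mathrm{Std},s-2)}{\zeta_p(s)\,\zeta_p(s-1)^2\,\zeta_p(2s-4)}\,W(1).$$

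Put $z=p^{2-s}$, $q=1/p$ and $r=1-q$. In $M$, put
$$a=\mathrm{diag}(p,p),\qquad b=\mathrm{diag}(p,1),\qquad c=\mathrm{diag}(1,p)=ab^{-1}.$$
In $M'$, the elements $a$ and $b$ are $\mathrm{diag}(p,1)$ and $\mathrm{diag}(1,p)$. The reflection $s_\alpha$ exchanges $b$ and $c$, and $s_\beta$ exchanges $a$ and $b$. The table lists the valuations $\langle\gamma,t\rangle$ of $\gamma(t)$, together with integers $n_{\pm\gamma}$ used in Step 2.

| $\gamma$ | $\alpha$ | $\beta$ | $\alpha+\beta$ | $2\alpha+\beta$ | $3\alpha+\beta$ | $3\alpha+2\beta$ |
|---|---|---|---|---|---|---|
| $\langle\gamma,a\rangle$ | 0 | 1 | 1 | 1 | 1 | 2 |
| $\langle\gamma,b\rangle$ | 1 | −1 | 0 | 1 | 2 | 1 |
| $\langle\gamma,c\rangle$ | −1 | 2 | 1 | 0 | −1 | 1 |
| $n_\gamma$ | 0 | 0 | 0 | 0 | −1 | −1 |
| $n_{-\gamma}$ | 1 | 1 | 1 | 1 | 2 | 2 |

### Step 1. The integral as a Hecke series for $M'$

By (1) and Gauss's lemma, $\nu(m)$ is the largest absolute value of a coefficient of the cubic form $v\mapsto\tau(m\exp(v^{\otimes3})m^{-1})$. So if $\nu(m)>1$, then $\chi$ is nontrivial on $mN(\mathbb Z_p)m^{-1}$, and $W(m)=0$.

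By (4), $\|g^{-1}X_0\|=|\det m|^{-1}\max(\nu(m),|t|)$. Expanding in characteristic functions of balls gives
$$\zeta_p(s)\int_{\mathbb Q_p}\psi(t)\max(\nu,|t|)^{-s}dt=\sum_{i\ge0,\ \nu\le p^{-i}}p^{i(s-1)}.\tag{6}$$
Replacing $m$ by $a^im$ in the $i$-th term, we get
$$\zeta_p(s)Z_p(s)=\sum_{i\ge0}(p^3z)^i\sum_{m\in M/M(\mathbb Z_p),\ \nu(m)\le1}|\det m|^{s-3}\,W(a^im).$$

The cosets are represented by $m=c^ku_\alpha(x)b^j=\left(\begin{smallmatrix}p^j&x\\0&p^k\end{smallmatrix}\right)$, with $x$ taken modulo $p^j$. For these,
$$\nu(m)=\max\big(p^j|x(x+p^k)|,\ |x|,\ |x+p^k|,\ p^{-j}\big).$$
So $\nu(m)\le1$ exactly when $j,k\ge0$ and $x$ lies in $\Omega_{j,k}=\{x\in\mathbb Z_p:p^j\mid x(x+p^k)\}$. Hence
$$\zeta_p(s)Z_p(s)=\sum_{i,j,k\ge0}z^k(p^2z)^{i+j}\,p^{i+k}\int_{\Omega_{j,k}}W(c^ku_\alpha(x)a^ib^j)\,dx.\tag{7}$$

This also proves convergence. Take $s>6$ real and $\nu\le1$. Omitting $\psi$ changes (6) to $\zeta_p(s-1)\nu^{1-s}$, which is at most $\zeta_p(s-1)$ times (6). Therefore
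$$\int_{\nu(m)\le1}\|g^{-1}X_0\|^{-s}dg\le\zeta_p(s-1)\,\zeta_p(s-3)\,\zeta_p(s-4)\,\zeta_p(s-5).\tag{8}$$

For $k,n\ge0$ and $w\in\pi_p$, define
$$\lambda_k(w)=p^k\int_{\mathbb Z_p}\mathcal L(c^ku_\alpha(x)w)\,dx,\qquad \phi_n=\sum_{\substack{i+j=n\\ i,j\ge0}}\ \sum_{y\in p^{-j}\mathbb Z_p/p^{i-j}\mathbb Z_p}u_\beta(y)\,a^ib^j\phi .$$
Thus $\phi_n$ is the image of $\phi$ under the classical Hecke operator $T(p^n)$ of $M'=\mathrm{GL}_2$.

By (3), moving $u_\beta(y)$ to the left of $c^ku_\alpha(x)$ produces the factor $\psi(yx(x+p^k))$. Averaging over $y\in p^{-j}\mathbb Z_p$ then restricts $x$ to $\Omega_{j,k}$. So for $d$ in the centre of $M'$,
$$\lambda_k(d\phi_n)=\sum_{i+j=n}p^{i+k}\int_{\Omega_{j,k}}W(c^ku_\alpha(x)a^ib^jd)\,dx.\tag{9}$$
Taking $d=1$ turns (7) into
$$\zeta_p(s)Z_p(s)=\sum_{k,n\ge0}z^k(p^2z)^n\lambda_k(\phi_n).\tag{10}$$
From now on we treat $z$ as a formal variable.

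### Step 2. Passing to the Jacquet module

Let $U$ and $\bar U$ be the positive and negative maximal unipotent subgroups. Let $w\mapsto\bar w$ be the map from $\pi_p$ to its $U$-coinvariants. For a compact group $S$, let $\epsilon_S$ denote averaging over $S$.

Let $I$ be the standard Iwahori subgroup. Let $J$ be generated by $T(\mathbb Z_p)$ and the groups $u_\gamma(p^{n_\gamma}\mathbb Z_p)$, for all roots $\gamma$. We have $n_\gamma=\lceil-\gamma(x_0)\rceil$, where $\alpha(x_0)=2/5$ and $\beta(x_0)=1/10$. No $\gamma(x_0)$ is an integer, so $J$ is also an Iwahori subgroup. It factors as $J=J^+J^-$, with $J^+=J\cap U$ and $J^-=J\cap T\bar U$. Call a vector *good* if it is fixed by $J^-$.

Let $R=\mathbb C[a^{\pm1},b^{\pm1}]$, which acts on the coinvariants. Put
$$A=p^3a,\qquad B=p^2b,\qquad C=pc=A/B.$$
These are the twists of $a,b,c$ by $\delta^{-1/2}$, where $\delta$ is the modulus character of $TU$. The Weyl group acts on $R$: the reflection $s_\alpha$ exchanges $B$ and $C$, and $s_\beta$ exchanges $A$ and $B$. We use the following standard facts [HKP].

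- **Iwahori–Matsumoto.** Every $\epsilon_Ig\epsilon_I$ is invertible in the Hecke algebra of $I$, and likewise for $J$. Also $\epsilon_Is_\alpha s_\beta\epsilon_I=\epsilon_Is_\alpha\epsilon_Is_\beta\epsilon_I$.

- **Bernstein.** There is a homomorphism $f\mapsto\theta_f$ from $R$ to the Hecke algebra of $I$, with $\theta_t=\epsilon_It\epsilon_I$ for dominant $t$. It satisfies $\overline{\theta_f\phi}=f\bar\phi$. For $\gamma=\alpha,\beta$ we have $\epsilon_Is_\gamma\theta_f\phi=\theta_{\mathcal T_\gamma f}\phi$, where $\mathcal T_\gamma$ is the invertible operator
$$\mathcal T_\gamma f=s_\gamma f+r\,\frac{f-s_\gamma f}{1-\check\gamma^{-1}},\qquad\check\alpha=B/C,\quad\check\beta=A/B.$$

- **Satake.** Weyl-invariant elements of $R$ act on $\bar\phi$ by their values at the Satake parameter. In particular, $(1-z)\prod_{X\in\{A,B,C\}}(1-Xz)(1-z/X)$ acts by $L(\pi_p,\mathrm{Std},s-2)^{-1}$.

**Lemma 4.** *If $w$ is good and $\bar w=0$, then $\lambda_k(w)=0$ for all $k\ge0$.*

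*Proof.* Put $w'=\epsilon_Jw=\epsilon_{J^+}w$. We have $J^+=(J\cap N)\,u_\alpha(\mathbb Z_p)$, and $\chi$ is trivial on $c^k(J\cap N)c^{-k}$ by (3). So $\lambda_k(w)=p^k\mathcal L(c^kw')$.

Since $\overline{w'}=0$, averaging over $t^{-1}J^+t$ kills $w'$ for a sufficiently dominant $t$. The vector $tw'$ is good, so $\epsilon_Jt\epsilon_Jw'=\epsilon_{J^+}tw'=0$. By invertibility, $w'=0$. ∎

For $f\in R$, put $\lambda_k[f]=\lambda_k(\theta_f\phi)$. Vectors fixed by $I$ are good. So by Lemma 4,
$$\lambda_k(w)=\lambda_k[f]\quad\text{whenever $w$ is good and }\bar w=f\bar\phi .$$

The vectors $\phi_n$ and $(ab)^{-1}\phi_2$ are good. Indeed, they are fixed by $M'(\mathbb Z_p)$, and they are sums of $M'(\mathbb Z_p)$-translates of vectors $t\phi$, where $t=c$ or $t=a^ib^j$ with $i,j\ge0$. For these $t$, the table gives $\langle\gamma,t\rangle\ge-1$ for every root $\gamma$ of $N'$. So $t\phi$ is fixed by the group generated by the corresponding $u_{-\gamma}(p\mathbb Z_p)$, and $M'(\mathbb Z_p)$ normalizes this group.

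From the definition of $\phi_n$,
$$p^{2n}\,\overline{\phi_n}=\sum_{i+j=n}A^iB^j\,\bar\phi,\qquad q\,\overline{(ab)^{-1}\phi_2}=(C+1+C^{-1})\,\bar\phi.\tag{11}$$
So (10) equals $\sum_kz^k\lambda_k\big[(1-Az)^{-1}(1-Bz)^{-1}\big]$. The Satake identity now gives
$$\zeta_p(s)Z_p(s)=(1-z)\,L(\pi_p,\mathrm{Std},s-2)\sum_{k\ge0}z^k\lambda_k[Q_4],\tag{12}$$
where
$$Q_4=(1-Cz)(1-z/A)(1-z/B)(1-z/C).$$

### Step 3. Reducing the quartic to a quadratic

**Lemma 5.** *If $f\in R$ is fixed by $s_\alpha$, then $\lambda_k[B^{-1}\mathcal T_\alpha\mathcal T_\beta f]=0$ for all $k\ge0$.*

*Proof.* Since $\mathcal T_\alpha f=f$, the vector $\theta_f\phi$ is fixed by $I\cup Is_\alpha I$. This group contains $u_\gamma(\mathbb Z_p)$ if $\langle\gamma,a\rangle\ge0$, and contains $u_\gamma(p\mathbb Z_p)$ for every $\gamma$. In particular $s_\alpha s_\beta\theta_f\phi$ is fixed by $I\cap T\bar U$, so applying $\epsilon_I$ does not change its image in the coinvariants. Hence
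$$w=b^{-1}s_\alpha s_\beta\,\theta_f\phi\qquad\text{satisfies}\qquad\bar w=p^2B^{-1}(\mathcal T_\alpha\mathcal T_\beta f)\,\bar\phi .$$

The element $s_\alpha s_\beta$ takes $a$ to $c$. So $w$ is fixed by $T(\mathbb Z_p)$ and by $u_\gamma(p^{m_\gamma}\mathbb Z_p)$, where
$$m_\gamma=\begin{cases}-\langle\gamma,b\rangle&\text{if }\langle\gamma,c\rangle\ge0,\\ 1-\langle\gamma,b\rangle&\text{otherwise.}\end{cases}$$
For the negative roots, in the order of the table, these numbers are $1,0,1,1,2,2$. So $w$ is good. Next, $m_\alpha=0$, so $\lambda_k(w)=p^k\mathcal L(c^kw)$. Finally, $m_{2\alpha+\beta}=-1$. The element $u_{2\alpha+\beta}(1/p)$ therefore fixes $w$ and commutes with $c$, and $\chi$ is nontrivial on it. So $\mathcal L(c^kw)=0$. ∎

**Lemma 6.** *Put $Q_2=1-(C+C^{-1}+r)z+qz^2$. Then $\lambda_k[Q_4]=(1+z)(1-qz)\,\lambda_k[Q_2]$ for all $k\ge0$.*

*Proof.* Put
$$\Theta f=q^2\,\mathcal T_\beta^{-1}\mathcal T_\alpha^{-1}(Bf),\qquad\partial f=\frac{f-s_\alpha f}{B-C}.$$
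By Lemma 5, $\lambda_k[f]$ depends only on $\partial\Theta f$. The operator $\partial$ is linear over $\mathbb C[A^{\pm1}]$, with $\partial1=0$, $\partial B=1$ and $\partial B^{-1}=-A^{-1}$.

Each $\mathcal T_\gamma$ fixes $1$ and is linear over the $s_\gamma$-invariants. Also $\mathcal T_\alpha C=qB$ and $\mathcal T_\beta B=qA$. Put $Y=A^{-1}+B^{-1}$, and write
$$B/C=B(B^{-1}+C^{-1})-1,\qquad C=AY-1,\qquad C/B=A\big(Y^2-(AB)^{-1}\big)-Y.$$
These identities give
$$\begin{aligned}\mathcal T_\alpha^{-1}:&\quad B\mapsto pC,\qquad B/C\mapsto p(C/B+r);\\ \mathcal T_\beta^{-1}:&\quad A\mapsto pB,\qquad B\mapsto A-prB,\qquad C\mapsto p(B/A+r),\qquad C/B\mapsto p(B/A^2+rY).\end{aligned}$$
So $\Theta1=B/A+r$, $\Theta C=qB$ and $\Theta C^{-1}=B/A^2+rY+qr$. Therefore
$$\partial\Theta Q_2=(1+qz^2)A^{-1}-(q+A^{-2})z=(1-z/A)(A^{-1}-qz).$$

The product of the last three factors of $Q_4$ is fixed by $s_\alpha$. Since $\mathcal T_\alpha^{-1}(B-Az)=pC(1-qBz)$, we get
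$$\mathcal T_\alpha^{-1}(BQ_4)=p\,(C-z-qAz+qBz^2)\,(1-z/A)(1-z/B).$$
The product of the last two factors here is fixed by $s_\beta$. So
$$\Theta Q_4=(\kappa B+\kappa')(1-z/A)(1-z/B),\qquad\kappa=A^{-1}-qz-qrz^2,\quad\kappa'=r-qz+q^2Az^2.$$
Hence
$$\partial\Theta Q_4=(1-z/A)(\kappa+\kappa'z/A)=(1+rz-qz^2)(1-z/A)(A^{-1}-qz).$$
Since $1+rz-qz^2=(1+z)(1-qz)$, the lemma follows. ∎

### Step 4. A telescoping sum

Put $l_k=\lambda_k[1]=p^kW(c^k)$ for $k\ge0$, and $l_{-1}=0$. Apply (9) with $n=2$ and $d=(ab)^{-1}$. There are three terms.

- The term $j=0$ is $p^{k+2}W(c^{k+1})=p\,l_{k+1}$.
- The term $j=1$ is $p\operatorname{vol}(\Omega_{1,k})\,l_k=(1+\delta_{k0})\,l_k$.
- The term $j=2$ is $p^k\int_{\Omega_{2,k}}W(c^{k-1}u_\alpha(x/p))\,dx=l_{k-1}$. For $k\ge1$ this holds because $\Omega_{2,k}=p\mathbb Z_p$. For $k=0$ it holds because $\nu>1$ at the argument of $W$.

By (11), $\lambda_k[C+1+C^{-1}]=l_{k+1}+q(1+\delta_{k0})l_k+q\,l_{k-1}$. Thus
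$$\lambda_k[Q_2]=(l_k-z\,l_{k+1})-qz\,(l_{k-1}-z\,l_k)-qz\,\delta_{k0}\,l_0 .$$
The sum over $k$ telescopes:
$$\sum_{k\ge0}z^k\lambda_k[Q_2]=(1-qz)\,W(1).$$
With (12) and Lemma 6, this gives
$$\zeta_p(s)Z_p(s)=(1-z^2)(1-qz)^2\,L(\pi_p,\mathrm{Std},s-2)\,W(1).$$
Since $z^2=p^{4-2s}$ and $qz=p^{1-s}$, Proposition 3 is proved. ∎

## 6. The real place

For nonzero $\xi\in\mathfrak s$, let $\Phi_\ell(\xi)$ be the polynomial $\eta\mapsto\partial_\eta^\ell|\xi|^{-1}$, where $\partial_\eta$ differentiates in $\xi$ in the direction $\eta$. It lies in $\mathbf V_\ell$ because $|\xi|^{-1}$ is harmonic on $\mathbb R^3\smallsetminus\{0\}$.

**Lemma 7.** *The function*
$$\mathcal W(g)=\int_{\mathbb R}\psi(t)\,\Phi_\ell\big(\mathrm{pr}\,g^{-1}(X_0+tE)\big)\,dt$$
*is smooth, has moderate growth, and satisfies (5).*

*Proof.* The element $X=g^{-1}(X_0+tE)$ lies in $\mathcal O(\mathbb R)$. By (2) and homogeneity, the integrand and its right derivatives are $O(\|X\|^{-\ell-1})$. This gives smoothness and moderate growth. Equivariance under $K$ is clear, and equivariance under $N$ follows by translating $t$.

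For $Z\in\mathfrak p$, the derivative of $\xi=\mathrm{pr}\,X$ along $Z$ is $-\mathrm{pr}[Z,X]$. Since $[\mathfrak s,\mathfrak p]\subset\mathfrak p$, this depends only on the orthogonal projection $X_{\mathfrak p}$ of $X$ to $\mathfrak p$. By the chain rule, the derivative of $\Phi_\ell(\xi)$ along $\mathfrak p$ is the image of $\Phi_{\ell+1}(\xi)\otimes X_{\mathfrak p}$ under a fixed $K$-equivariant map
$$\mathbf V_{\ell+1}\otimes\mathfrak p\to\mathbf V_\ell\otimes\mathfrak p^\vee .$$
Under $\mathfrak s$, the source contains only $\mathrm{Sym}^{2\ell+1}$ and $\mathrm{Sym}^{2\ell+3}$. So the $\mathrm{Sym}^{2\ell-1}$ component vanishes, and $D_\ell\mathcal W=0$. ∎

**Proposition 8.** *For $\operatorname{Re}s\gg0$,*
$$Z_\infty(s):=\int_{N^0(\mathbb R)\backslash G(\mathbb R)}\frac{\mathcal W(g)(\mathrm{pr}\,g^{-1}X_0)}{\|g^{-1}X_0\|^{s+\ell}}\,dg\ \sim\ \frac{2^{-s}\,\Gamma_{\mathbb C}(s+2\ell-3)}{(s+\ell-2)(s+\ell-3)}.$$
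*In particular, $\mathcal W\ne0$.*

*Proof.* We use two classical Bessel integrals [GR, 8.432.5 and 6.576.4], valid for $\operatorname{Re}w>\operatorname{Re}\mu\ge0$:
$$\int_{\mathbb R}\frac{\psi(t)\,dt}{(\nu^2+t^2)^{\mu+1/2}}=\frac{2\pi^{\mu+1/2}}{\Gamma(\mu+\frac12)}\,\nu^{-\mu}K_\mu(2\pi\nu),\tag{13}$$
$$\int_0^\infty\nu^wK_\mu(2\pi\nu)K_0(2\pi\nu)\,d^\times\nu=\frac{\Gamma(\frac{w+\mu}2)^2\,\Gamma(\frac{w-\mu}2)^2}{8\pi^w\,\Gamma(w)}.\tag{14}$$

*Removing the derivative.* The integrand is right $K$-invariant. So take $g=nm$ with $\det m>0$, and put $t=\tau(n)$, $\nu=\nu(m)$ and $\xi_0=\mathrm{pr}\,E$. By (4),
$$\xi:=\det(m)\,\mathrm{pr}(g^{-1}X_0)=\omega-t\xi_0,$$
where $\omega$ depends only on $m$. By (2), $|\xi|^2=\nu^2+t^2$ for all $t$. Hence $\omega\perp\xi_0$ and $|\omega|=\nu$.

By (13) with $\mu=0$,
$$h(\xi):=\int_{\mathbb R}\frac{\psi(t')\,dt'}{|\xi+t'\xi_0|}=2\,\psi(t)\,K_0(2\pi\nu).$$
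This improper integral converges locally uniformly off the axis $\mathbb R\xi_0$, and its derivatives converge absolutely. By homogeneity,
$$\mathcal W(g)(\eta)=\det(m)^{\ell+1}\,\partial_\eta^\ell h(\xi).\tag{15}$$
For $\eta=\xi$, the derivative on the right is $\frac{d^\ell}{d\rho^\ell}h(\rho\xi)$ at $\rho=1$. So, with $\sigma=s+\ell-2$, we have $Z_\infty(s)\sim\mathcal J^{(\ell)}(1)$, where
$$\mathcal J(\rho)=\int_{\mathrm{GL}_2^+(\mathbb R)}\int_{\mathbb R}\frac{\det(m)^\sigma\,\psi(\rho t)\,K_0(2\pi\rho\nu)}{(\nu^2+t^2)^{\sigma/2+1}}\,dt\,dm .$$
Rescaling $m$ and $t$ gives $\mathcal J(\rho)=\rho^{1-\sigma}\mathcal J(1)$. Hence $Z_\infty(s)\sim(\sigma-1)_\ell\,\mathcal J(1)$.

*Evaluating $\mathcal J(1)$.* Integrate over $t$ by (13), with $\mu=(\sigma+1)/2$. Then integrate over the scalar matrices by (14), with $w=(3\sigma-1)/2$. This gives
$$\mathcal J(1)\sim\frac{\pi^{-\sigma}\,\Gamma(\sigma)^2\,\Gamma(\frac{\sigma-1}2)^2}{\Gamma(\frac\sigma2+1)\,\Gamma(\frac{3\sigma-1}2)}\,S,\qquad S=\int_{\mathrm{SL}_2(\mathbb R)/\mathrm{SO}(2)}\nu(m)^{-2\sigma}dm .$$

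In the coordinate $m\cdot i=x+iy$, the measure is $y^{-2}dx\,dy$ and
$$\nu^2=\frac1y\cdot\frac{x^2+y^2}{y}\cdot\frac{(x+1)^2+y^2}{y}.$$
Apply $\Gamma(\sigma)u^{-\sigma}=\int_0^\infty e^{-tu}t^\sigma d^\times t$ to the three factors, with variables $t_1,t_2,t_3$. Do the Gaussian integral in $x$, and replace $y$ by $y/(t_2+t_3)$. The result is
$$\Gamma(\sigma)^3S=\sqrt\pi\int y^{-1/2}\,e^{-y-(t_1t_2+t_2t_3+t_3t_1)/y}\,(t_1t_2t_3)^\sigma\,d^\times t_1\,d^\times t_2\,d^\times t_3\,d^\times y .$$
In the variables $t_1t_2/y$, $t_2t_3/y$, $t_3t_1/y$ and $y$, this is a product of four gamma integrals:
$$\Gamma(\sigma)^3S=\tfrac{\sqrt\pi}2\,\Gamma(\tfrac\sigma2)^3\,\Gamma(\tfrac{3\sigma-1}2).\tag{16}$$
The duplication formula now gives
$$\mathcal J(1)\sim(4\pi)^{-\sigma}\,\frac{\Gamma(\sigma-1)}{\sigma(\sigma-1)}.$$
Multiplying by $(\sigma-1)_\ell$ gives the stated value.

*Convergence.* By (15), $|\mathcal W(g)|\ll\det(m)^{\ell+1}\nu^{-\ell}e^{-\nu}$. So for large real $s$,
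$$\int|\mathcal W(g)|\,\|g^{-1}X_0\|^{-s}dg\ll S\,\Gamma(\sigma-1)<\infty.\tag{17}$$
The same estimate, for $\rho$ near $1$, justifies differentiating $\mathcal J$ under the integral sign. ∎

## 7. Proof of the theorem

The $G(\mathbb A_f)$-translates of $\varphi$ span a copy of $\pi_f$. By Lemma 7 and multiplicity one,
$$\varphi_\chi(g_fg_\infty)=\mathcal L(g_f\varphi)\,\mathcal W(g_\infty)$$
for a linear form $\mathcal L$ on $\pi_f$ that transforms by $\chi$ under $N(\mathbb A_f)$. The hypothesis $a_\varphi(\mathbb Z^3)\ne0$ says that $\mathcal L(\varphi)\ne0$.

The function $\mathcal L(g_f\varphi)$ is bounded, because $\varphi$ is. At each prime it is supported where $\nu(m)\le1$. So by (8) and (17), the integral in Proposition 2 converges absolutely for $\operatorname{Re}s\gg0$.

Its finite part is the limit of the integrals over $\prod_{p\le p_0}N^0(\mathbb Q_p)\backslash G(\mathbb Q_p)$ as $p_0\to\infty$. Proposition 3 applies to every equivariant linear form with bounded $W$. So we may apply it one prime at a time, as in [PSR]. This gives
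$$Z(s)\sim\frac{L(\pi,\mathrm{Std},s-2)}{\zeta(s)\,\zeta(s-1)^2\,\zeta(2s-4)}\,Z_\infty(s).$$

Since $\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s-1)=\Gamma_{\mathbb C}(s-1)$ and $\Gamma_{\mathbb R}(2s-4)\sim2^s\,\Gamma_{\mathbb C}(s-2)$, we have
$$\Delta(s)\sim\zeta(s)\,\zeta(s-1)^2\,\zeta(2s-4)\cdot2^s\,\Gamma_{\mathbb R}(s-1)\,\Gamma_{\mathbb C}(s+\ell-1)\,\Gamma_{\mathbb C}(s+\ell-2).$$
By Proposition 8, therefore,
$$\Delta(s)Z(s)\sim\Gamma_{\mathbb R}(s-1)\,\Gamma_{\mathbb C}(s+\ell-2)\,\Gamma_{\mathbb C}(s+\ell-3)\,\Gamma_{\mathbb C}(s+2\ell-3)\,L(\pi,\mathrm{Std},s-2)=\Lambda(\pi,s-2).$$
The left side is meromorphic, and it is invariant under $s\mapsto5-s$ by Proposition 1. Hence $\Lambda(\pi,s)$ is meromorphic and $\Lambda(\pi,s)=\Lambda(\pi,1-s)$. ∎
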